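\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Second order equations with a maximal monotone drift]{Viscosity Solutions of Second Order Hamilton--Jacobi Equations with an Arbitrary Maximal Monotone Drift in Hilbert Space}
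\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove comparison, existence and uniqueness for viscosity solutions of stationary, fully nonlinear, second order equations in a Hilbert space whose drift contains an arbitrary maximal monotone operator. This carries the first order theory of Tataru and Crandall--Lions over to the Bellman--Isaacs equations of multivalued stochastic differential equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a maximal monotone operator on a separable Hilbert space $H$. We study the equation
\begin{equation}\label{eq}
\ip{A(x),Du(x)}+F(x,u(x),Du(x),D^2u(x))=0,\qquad x\in\D:=\overline{D(A)},
\end{equation}
where $F$ is fully nonlinear and possibly degenerate. The model is the dynamic programming equation of a discounted control problem, or game, for the multivalued stochastic differential equation
\begin{equation}\label{msde}
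\dif X(t)\in b(X(t),\nu(t))\dif t+\sigma(X(t),\nu(t))\dif W(t)-A(X(t))\dif t .
\end{equation}
Here $W$ is a cylindrical Wiener process, $\sigma$ is Hilbert--Schmidt and $\nu$ is the control. The operator $A$ may be nonlinear, multivalued and unbounded, and $\D$ may have no interior.

When $F$ does not depend on $D^2u$, Eq.~\eqref{eq} was solved for every such $A$ by Tataru \cite{Ta}, whose method was refined by Crandall and Lions \cite{CL}. Second order equations with bounded terms were treated by Lions \cite{Li}, and those with a \emph{linear} $A$ by \'Swi\k{e}ch \cite{Sw}; the monograph \cite{FGS} describes this theory. For linear $A$, Zhou \cite{Zh} later removed the continuity of the coefficients in a weak norm that is usually required there.

For nonlinear $A$ the second order results are partial. Kocan and \'Swi\k{e}ch \cite{KS} extended Tataru's method to parabolic equations in separated form, where $A$ and the second derivatives act on different variables. Gozzi, Sritharan and \'Swi\k{e}ch \cite{GSS} treated the Navier--Stokes operator, using its special structure. Z\u{a}linescu \cite{Za} treated maximal monotone operators in finite dimension. To our knowledge, the general problem has stayed open: does comparison hold when an arbitrary maximal monotone operator and the noise act on the same infinite dimensional variable?

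We show that it does, and that \eqref{eq} is well posed under the usual conditions on $F$. We need no interior point, coercivity, compactness or Gelfand triple, and no regularity of the noise relative to $A$. We treat only the stationary equation. The Cauchy problem, and the dynamic programming principle for \eqref{msde}, are not addressed.

There are two obstacles. First, Tataru's perturbations are only Lipschitz, so they destroy second order information. The second obstacle is more serious. The maximum principle for semicontinuous functions \cite{CIL} displaces the test functions by a small vector $w$. Monotonicity then leaves a remainder $\ip{\xi,w}$ with $\xi\in A(x)$, and there is no bound on $\xi$.

We remove this remainder with a device from the proof of the Freidlin--Wentzell estimates for multivalued equations in $\R^m$ by Ren, Xu and Zhang \cite{RXZ}. They meet the integral of a uniformly small function $w$ against the finite variation part $K$ of the solution, for which no regularity is available. C\'epa's inequality \cite{Ce} makes the variation of $K$ part of the energy estimate, and so the smallness of $w$ suffices. That inequality requires an interior point of $D(A)$. In our problem, however, $w$ lies in a finite dimensional subspace that we may choose. Along a subspace spanned by differences of points of $D(A)$, the inequality holds for \emph{every} $A$ (Lemma \ref{cepa}). A bound of this kind appears as a hypothesis in R\u{a}\c{s}canu \cite{Ra}.

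The other tools have the following origins. For the first obstacle we smooth Tataru's distance by an exponential average, an idea used by Conforti, Kraaij and Tonon \cite{CKT}, and insert it in the variational principle of Borwein and Preiss \cite{BP}. The reduction to finite dimension goes back to \cite{Li}. Existence follows by Ishii's form of Perron's method \cite{Is}.

Section 2 contains the facts on monotone operators, the definition of solution and a classical result on semiconvex functions. Section 3 contains the main theorem and its proof. The letter $C$ stands for constants that may change from line to line.

\section{Preliminaries}

We write $\cS$ for the bounded symmetric operators on $H$ and $\B(x,r)$ for an open ball. An operator on a closed subspace is extended by zero on the orthogonal complement. We identify $A$ with its graph. Thus $\ip{\xi-\beta,x-z}\ge0$ for all $(x,\xi),(z,\beta)\in A$, and no strictly larger graph has this property. Put
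$$\V:=\mathrm{span}\{x-z:\ x,z\in D(A)\}.$$

We use the following facts from \cite[Chapters II and III]{Br}. The set $\D$ is convex, and $(I+sA)^{-1}$ converges pointwise to the projection on $\D$ as $s\downarrow0$. The operator $-A$ generates a continuous semigroup of contractions $S(t)$ on $\D$. For $z\in D(A)$, the path $z_t=S(t)z$ is Lipschitz and $(z_t,-\dot z_t)\in A$ for a.e.\ $t$.

Let $\cN(x)=\{n:\ip{n,y-x}\le0\ \forall y\in\D\}$ be the normal cone at $x\in\D$. For $n\in\cN(x)$ put $x_s=(I+sA)^{-1}(x+n)$ and $\xi_s=(x+n-x_s)/s$. Then
\begin{equation}\label{normal}
(x_s,\xi_s)\in A,\qquad x_s\to x,\qquad s\xi_s\to n\qquad(s\downarrow0).
\end{equation}

\begin{examples}\label{ex}
The subdifferential of any proper, lower semicontinuous convex function is maximal monotone. This covers the $p$-Laplace operator, the total variation flow, obstacle problems, and porous medium and fast diffusion operators in $H^{-1}$. For the indicator function of a closed convex set one gets $A=\cN$, and \eqref{eq} is a Neumann problem. Skew-adjoint operators, as in wave and Schr\"odinger equations, are maximal monotone too.
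\end{examples}

For $\varphi$ of class $C^1$ and $Y\in\cS$, we say that $D^2\varphi\le Y$ on a ball if $\varphi-\frac12\ip{Y\cdot,\cdot}$ is concave there. The inequality $D^2\varphi\ge Y$ means $D^2(-\varphi)\le-Y$. For $\hat x\in\D$ put
$$\underline A\varphi(\hat x):=\lim_{r\downarrow0}\ \inf\big\{\ip{\xi,D\varphi(x)}:\ (x,\xi)\in A,\ |x-\hat x|<r\big\},$$
and $\overline A\varphi:=-\underline A(-\varphi)$. These quantities may be infinite. Similar relaxations are used in \cite{CL,Za}.

\begin{definition}\label{def}
An upper semicontinuous real function $u$ on a relatively open subset of $\D$ is a \emph{subsolution for $F$} if
$$\underline A\varphi(\hat x)+F(\hat x,u(\hat x),D\varphi(\hat x),Y)\le0$$
whenever $\varphi$ is $C^1$ near $\hat x$, $D^2\varphi\le Y$ near $\hat x$, and $u-\varphi$ has a local maximum relative to $\D$ at $\hat x$.

A function $v$ is a \emph{supersolution} if $-v$ is a subsolution for
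$$\check F(x,r,p,Y):=-F(x,-r,-p,-Y).$$
That is, $v$ is lower semicontinuous, and $\overline A\varphi+F\ge0$ at the local minima of $v-\varphi$ near which $D^2\varphi\ge Y$. A \emph{solution} is a function that is both.
\end{definition}

For $A=0$ this is the usual notion. Lemma \ref{classical} below shows that it is consistent with classical solutions. The next statement, which is not needed later, shows that it is also consistent with the solutions of \eqref{msde} considered in \cite{Ce,RXZ}.

\begin{proposition}
Let $b,\sigma$ be Lipschitz and independent of $\nu$, let $f$ be bounded and continuous, and let $\lambda>0$. Suppose there is a Feller family of continuous $\D$-valued processes
$$X(t)=x+\int_0^tb(X)\dif s+\int_0^t\sigma(X)\dif W-K(t),\qquad x\in\D,$$
where $K$ has finite variation and $\ip{X-z,\dif K-\beta\,\dif t}\ge0$ for all $(z,\beta)\in A$. Then $u(x)=\mathbb E_x\int_0^\infty e^{-\lambda t}f(X(t))\dif t$ is a solution for
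$$F=\lambda r-\tfrac12\tr(\sigma(x)^*Y\sigma(x))-\ip{b(x),p}-f(x).$$
\end{proposition}

\begin{proof}
The function $u$ is continuous, and by symmetry we need only show that it is a subsolution. Suppose that the inequality fails for $\varphi,Y,\hat x$, where $\varphi(\hat x)=u(\hat x)$. Then there are $c\in\R$, $\kappa>0$ and a ball about $\hat x$ in which $u\le\varphi$, $D^2\varphi\le Y$,
$$\ip{\xi,D\varphi(x)}\ge c\quad\text{for }(x,\xi)\in A,\qquad c+F(x,\varphi,D\varphi,Y)\ge\kappa .$$
By \eqref{normal}, $\ip{n,D\varphi(x)}\ge0$ there for $n\in\cN(x)$.

Let $\rho$ and $k$ be the densities of $\dif t$ and $\dif K$ with respect to $\dif t+\dif|K|$. The graph of $A$ is separable, so almost everywhere $\ip{X-z,k-\rho\beta}\ge0$ for all $(z,\beta)\in A$. Hence $k/\rho\in A(X)$ where $\rho>0$, and $k\in\cN(X)$ where $\rho=0$. Therefore $\ip{D\varphi(X),\dif K}\ge c\,\dif t$ while $X$ is in the ball.

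Summing the concavity inequality over refining partitions gives
$$\dif\varphi(X)\le\ip{D\varphi(X),\dif X}+\tfrac12\tr(\sigma^*Y\sigma)\dif t.$$
Let $\tau$ be the minimum of $1$ and the exit time from a smaller ball. The process $e^{-\lambda t}u(X(t))+\int_0^te^{-\lambda s}f(X)\dif s$ is a bounded continuous martingale. Stopping it at $\tau$ yields $u(\hat x)\le\varphi(\hat x)-\kappa\,\mathbb E_{\hat x}\int_0^\tau e^{-\lambda t}\dif t$, a contradiction.
\end{proof}

Finally we recall a consequence of the theorems of Alexandrov and Jensen \cite[Theorem A.2 and Lemma A.3]{CIL}. ``Twice differentiable'' means having a second order Taylor expansion.

\begin{theorem}\label{jensen}
Let $f_1,f_2$ be semiconvex on a finite dimensional Euclidean space, let $q$ be a quadratic polynomial, and let $f_1+f_2-q$ have a maximum at $w_0$. Then there are points $w_j\to w_0$ at which $f_1$ and $f_2$ are twice differentiable and $D^2f_1(w_j)+D^2f_2(w_j)\le D^2q+I/j$.
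\end{theorem}

\section{Main Result and Proof}

Our hypotheses on $A$ and on $F:\D\times\R\times H\times\cS\to\R$ are the following.
\begin{enumerate}[\bf(H1)]
\item $A$ is maximal monotone and $\V$ is dense in $H$.
\item $F$ is uniformly continuous on bounded sets and nonincreasing in $Y$. There are $\lambda,L>0$ such that $F-\lambda r$ is nondecreasing in $r$ and
$$|F(x,r,p,Y)-F(x,r,p',Y')|\le L(1+|x|)|p-p'|+L(1+|x|)^2\|Y-Y'\|.$$
\item For each $R$ there is a modulus of continuity $\omega_R$ such that
$$F(y,r,\alpha(x-y),-Y_2)-F(x,r,\alpha(x-y),Y_1)\le\omega_R(\alpha|x-y|^2+|x-y|)$$
whenever $|x|,|y|,|r|\le R$, $\alpha\ge1$, and
\begin{equation}\label{matrix}
Y_1,Y_2\ge-3\alpha I,\qquad\ip{Y_1h,h}+\ip{Y_2k,k}\le3\alpha|h-k|^2\quad\forall h,k\in H.
\end{equation}
\item There are finite dimensional subspaces $E_1\subset E_2\subset\dots\subset\V$ with dense union such that, with $Q_N$ the projection on $E_N^\perp$, for all $x,r,p$ and $R$,
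$$\lim_{N\to\infty}\ \sup_{\|Y\|\le R,\ |c|\le R}|F(x,r,p,Y+cQ_N)-F(x,r,p,Y)|=0.$$
\end{enumerate}

Conditions {\bf(H2)}--{\bf(H4)} are of the type already needed when $A=0$ (cf.\ \cite{Li,FGS}). The density in {\bf(H1)} is only a normalization. After a translation, $\D$ lies in $H_0=\overline\V$, and $A\cap(H_0\times H_0)$ is maximal monotone on $H_0$ with the same domain. A function on $\D$ has no derivatives in the other directions, so the equation should be posed in $H_0$.

\begin{theorem}\label{main}
Let {\bf(H1)}--{\bf(H4)} hold.
\begin{enumerate}[\rm(i)]
\item Let $u$ be a subsolution on $\D$ that is bounded above, and $v$ a supersolution on $\D$ that is bounded below. Then $u\le v$. More precisely,
$$\limsup_{j\to\infty}\,(u(x_j)-v(y_j))\le0$$
for all bounded sequences in $\D$ with $|x_j-y_j|\to0$.
\item If $F(\cdot,0,0,0)$ is bounded, then Eq.~\eqref{eq} has exactly one bounded solution. It is uniformly continuous on bounded sets.
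\end{enumerate}
\end{theorem}

\begin{remark}
With $\nu=(\nu_1,\nu_2)$, take the Isaacs operator of \eqref{msde},
$$F=\lambda r+\inf_{\nu_1}\sup_{\nu_2}\Big\{-\tfrac12\tr\big(\sigma(x,\nu)^*Y\sigma(x,\nu)\big)-\ip{b(x,\nu),p}-f(x,\nu)\Big\}.$$
Suppose that, uniformly in $\nu$, the maps $b$ and $\sigma$ are Lipschitz with linear growth, and $f$ is bounded and uniformly continuous in $x$. Suppose also that for each $x$ the set $\{\sigma(x,\nu)\}_\nu$ is relatively compact. The Hilbert--Schmidt norm is used for $\sigma$ throughout.

Then {\bf(H2)} is clear. Condition {\bf(H3)} holds because \eqref{matrix} gives
$$\tr(\sigma_1^*Y_1\sigma_1)+\tr(\sigma_2^*Y_2\sigma_2)\le3\alpha\|\sigma_1-\sigma_2\|^2.$$
Condition {\bf(H4)} holds for every choice of the $E_N$, because $\sup_\nu\|Q_N\sigma(x,\nu)\|\to0$. So the theorem applies to all the operators of Examples \ref{ex}, with no relation between $\sigma$ and $A$.
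\end{remark}

Parts (i) and (ii) are proved in Lemmas \ref{comparison} and \ref{existence}. We begin with C\'epa's inequality along a subspace.

\begin{lemma}\label{cepa}
Let $E\subset\V$ be a finite dimensional subspace and $P$ the projection on it. There are $a\in\D$ and $\gamma,\mu>0$ such that
\begin{equation}\label{cep}
\ip{\xi,x-a}\ge\gamma|P\xi|-\mu(1+|x|)\qquad\forall(x,\xi)\in A.
\end{equation}
\end{lemma}

\begin{proof}
Choose $(a_i,\beta_i)\in A$, $1\le i\le n$, with $E\subset\mathrm{span}\{a_i-a_j\}$, and let $a$ be the mean of the $a_i$. Since $\ip{\xi,x-a_i}\ge\ip{\beta_i,x-a_i}$, there is $\mu$ such that
$$c_i:=\ip{\xi,x-a_i}+\mu(1+|x|)\ge0$$
for all $i$ and all $(x,\xi)\in A$. Hence
$$|\ip{\xi,a_i-a_j}|=|c_i-c_j|\le\sum_lc_l=n\big(\ip{\xi,x-a}+\mu(1+|x|)\big).$$
Finally, $|P\xi|\le C\max_{i,j}|\ip{\xi,a_i-a_j}|$.
\end{proof}

Next we build the perturbations that will produce maximum points. Let $\cP$ be the set of nonnegative $\psi\in C^1(H)$ with
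$$|D\psi|\le1,\qquad D^2\psi\le I,\qquad\ip{\xi,D\psi(x)}\ge-1\quad\forall(x,\xi)\in A.$$
This set is convex and contains $0$. Put $g(s)=\sqrt{1+s^2}-1$.

\begin{lemma}\label{gauge}
For $z\in\D$ and $\tau,\eps>0$ there is $\psi\in\cP$ with $\psi(z)\le\eps$ and
$$\psi(x)\ge\min\big\{\tau,\ g\big(\dist(x,S([0,\tau])z)\big)\big\}-\eps\qquad\forall x\in H.$$
\end{lemma}

\begin{proof}
Take $z'\in D(A)$ with $|z'-z|<\eps/2$. Put $z_t=S(t)z'$, $g_t(x)=g(|x-z_t|)$ and
$$\psi(x)=-\frac1n\log\int_0^\infty ne^{-n(t+g_t(x))}\dif t\ \ge0.$$
Then $\psi\in C^1$, and $D\psi(x)$ is the average of $Dg_t(x)$ with a weight proportional to $e^{-n(t+g_t(x))}$. So $|D\psi|\le1$. Each $g_t-\frac12|\cdot|^2$ is concave, and by H\"older's inequality so is $\psi-\frac12|\cdot|^2$.

Let $(x,\xi)\in A$. The vector $Dg_t(x)$ is a positive multiple of $x-z_t$. By monotonicity, $\ip{\xi,Dg_t(x)}\ge\ip{-\dot z_t,Dg_t(x)}=\partial_tg_t(x)$ for a.e.\ $t$. Since
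$$\int_0^\infty(1+\partial_tg_t(x))\,e^{-n(t+g_t(x))}\dif t=\frac1ne^{-ng_0(x)}\ge0,$$
we get $\ip{\xi,D\psi(x)}\ge-1$. Thus $\psi\in\cP$.

By Jensen's inequality, $\psi(z)\le\int_0^\infty ne^{-nt}g_t(z)\dif t$, which tends to $g_0(z)<\eps/2$ as $n\to\infty$. Splitting the integral at $\tau$ gives
$$\psi(x)\ge\min\Big\{\tau,\min_{t\le\tau}g_t(x)\Big\}-\frac{\log2}n.$$
Since $|z_t-S(t)z|<\eps/2$ and $g$ is $1$-Lipschitz, any large $n$ will do.
\end{proof}

\begin{lemma}\label{vp}
Let $n\in\{1,2\}$, let $\Omega\subset\D^n$ be closed and nonempty, and let $f:\Omega\to\R$ be upper semicontinuous and bounded above, with bounded superlevel sets. For $\eps>0$ there are $\psi^i\in\cP$ such that
$$\tilde f(x)=f(x)-\eps\sum_{i\le n}\psi^i(x^i)$$
satisfies $\sup\tilde f\ge\sup f-\eps$, and every maximizing sequence of $\tilde f$ has a convergent subsequence. In particular, $\tilde f$ attains its maximum.
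\end{lemma}

\begin{proof}
Let $f_0=f$. Given $f_{k-1}$ with supremum $s_{k-1}$, choose $z_k\in\Omega$ with $f_{k-1}(z_k)\ge s_{k-1}-\eps4^{-k}$. Let $\psi_k^i$ be given by Lemma \ref{gauge} at the point $z_k^i$, with $\tau=1$ and error $2^{-k}/n$. Put
$$f_k(x)=f_{k-1}(x)-\eps2^{-k}\sum_i\psi_k^i(x^i).$$
Then
\begin{equation}\label{sk}
s_{k-1}\ge s_k\ge f_k(z_k)\ge s_{k-1}-2\eps4^{-k}.
\end{equation}
So $s_k\downarrow s_\infty\ge\sup f-\eps$, and the $z_k$ are bounded.

Since $0\le\psi_k^i(x)\le1+|x-z_k^i|$, the series $\psi^i=\sum_k2^{-k}\psi_k^i$ converges in $C^1$ on bounded sets, and $\psi^i\in\cP$. Moreover $\tilde f\le f_k$ and $\tilde f(z_k)-f_k(z_k)\to0$. Hence $\sup\tilde f=s_\infty$.

Let $(x_j)$ be maximizing for $\tilde f$. From $\tilde f(x)\le s_{k-1}-\eps2^{-k}\psi_k^i(x^i)$ and \eqref{sk},
$$\limsup_j\psi_k^i(x_j^i)\le\frac{2^k}\eps(s_{k-1}-s_\infty)\le3\cdot2^{-k}.$$
By Lemma \ref{gauge}, $x_j^i$ is eventually within a distance $d_k$ of the compact set $S([0,1])z_k^i$, where $d_k\to0$ as $k\to\infty$. So the sequence is totally bounded.
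\end{proof}

In the next two lemmas we fix $\alpha>0$ and a finite dimensional subspace $E\subset\V$. We take $P,a,\gamma,\mu$ from Lemma \ref{cepa}, and put $Q=I-P$ and $\chi(x)=\frac12|x-a|^2$.

For a symmetric operator $B\ge-2\alpha I$ on $E$, put $\hat B=6\alpha B(6\alpha I+B)^{-1}$. Then $\hat B\ge-3\alpha I$, and
\begin{equation}\label{hat}
\ip{\hat Bh,h}=\min_{k\in E}\big\{6\alpha|h-k|^2+\ip{Bk,k}\big\},\qquad h\in E.
\end{equation}
The minimum is attained at $k=Th$, where $T=6\alpha(6\alpha I+B)^{-1}$.

\begin{lemma}\label{one}
Let $F$ be uniformly continuous on bounded sets, and let $u$ be a subsolution on $\D$ that is bounded above. For $\theta>0$ put
\begin{equation}\label{U}
U(m)=\sup_{x\in\D}\big\{u(x)-\theta\chi(x)-\alpha|x-m|^2\big\},\qquad m\in H.
\end{equation}
Let $(m,\beta)\in A$, let $w\in E$ with $2\alpha|w|<\theta\gamma$, and put $\bar m=m+w$. Suppose that $E\ni k\mapsto U(\bar m+k)$ is twice differentiable at $0$, with Hessian $B$. Then there is a maximizing sequence $(x_j)$ for $U(\bar m)$ along which the upper limit of
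$$2\alpha\ip{\beta,x-m}-\theta\mu(1+|x|)+F\big(x,u(x),2\alpha(x-\bar m)+\theta(x-a),\hat B+2\alpha Q+\theta I\big)$$
is at most $0$.
\end{lemma}

\begin{proof}
The function $U+\alpha|\cdot|^2$ is convex, so $B\ge-2\alpha I$. Let $p\in E$ be the gradient at $0$, and put
$$\zeta(x)=P(x-\bar m)-\frac p{2\alpha},\qquad\tilde u=u-\theta\chi.$$
Any maximizing sequence $(y_j)$ for $U(\bar m)$ is bounded. Each limit point $p'$ of $2\alpha P(y_j-\bar m)$ satisfies $U(\bar m+k)\ge U(\bar m)+\ip{p',k}-\alpha|k|^2$ for $k\in E$, and so $p'=p$. Hence $\zeta(y_j)\to0$.

Fix $\eps\in(0,1)$ and put $\Lambda=\hat B+(4\eps-2\alpha)P$. Choose $r\in(0,\eps)$ such that
\begin{equation}\label{r}
2\alpha|w|+\|\Lambda\|r\le\theta\gamma,
\end{equation}
and such that, for $\zeta\in E$ with $|\zeta|\le r$ and $k=T\zeta$,
$$U(\bar m+k)\le U(\bar m)+\ip{p,k}+\tfrac12\ip{Bk,k}+\eps|\zeta|^2.$$
Let $\Omega=\{x\in\D:|\zeta(x)|\le r\}$. For $x\in\Omega$ take $\zeta=\zeta(x)$ and $k=T\zeta$. By \eqref{U} and \eqref{hat},
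\begin{align*}
\tilde u(x)&\le U(\bar m+k)+\alpha|x-\bar m-k|^2\\
&\le U(\bar m)+\alpha|x-\bar m|^2-\alpha|\zeta|^2+\alpha|\zeta-k|^2+\tfrac12\ip{Bk,k}+\eps|\zeta|^2\\
&\le U(\bar m)+\varphi(x)-\eps|\zeta|^2,
\end{align*}
where
$$\varphi(x):=\alpha|x-\bar m|^2+\tfrac12\ip{\Lambda\zeta(x),\zeta(x)}.$$
Since $\zeta(y_j)\to0$, it follows that $\sup_\Omega(\tilde u-\varphi)=U(\bar m)$.

Apply Lemma \ref{vp} on $\Omega$ with $\eps'=\eps r^2/2$. We get $\psi\in\cP$ and a maximum point $x_\eps$ of $\tilde u-\varphi-\eps'\psi$, with $(\tilde u-\varphi)(x_\eps)\ge U(\bar m)-\eps'$. Then $|\zeta(x_\eps)|<r$, so $x_\eps$ is a local maximum relative to $\D$.

The test function $\phi=\varphi+\theta\chi+\eps'\psi$ satisfies
$$D^2\phi\le\hat B+2\alpha Q+\theta I+4\eps P+\eps'I.$$
For $(x,\xi)\in A$ with $x\in\Omega$, monotonicity, \eqref{cep} and \eqref{r} give
\begin{align*}
\ip{\xi,D\phi(x)}&=2\alpha\ip{\xi,x-m}+\ip{P\xi,\Lambda\zeta(x)-2\alpha w}+\theta\ip{\xi,x-a}+\eps'\ip{\xi,D\psi(x)}\\
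&\ge2\alpha\ip{\beta,x-m}+\big(\theta\gamma-2\alpha|w|-\|\Lambda\|r\big)|P\xi|-\theta\mu(1+|x|)-\eps'\\
&\ge2\alpha\ip{\beta,x-m}-\theta\mu(1+|x|)-\eps'.
\end{align*}
The last line, evaluated at $x_\eps$, is therefore a lower bound for $\underline A\phi(x_\eps)$.

Now use Definition \ref{def} and let $\eps\to0$. The points $x_\eps$ form a maximizing sequence for $U(\bar m)$, so $x_\eps$ and $u(x_\eps)$ are bounded. Also $\Lambda\zeta(x_\eps)+\eps'D\psi(x_\eps)\to0$. The uniform continuity of $F$ gives the claim.
\end{proof}

The following lemma is the heart of the proof. It is a maximum principle for a sum of two subsolutions, and $A$ does not appear in its conclusion.

\begin{lemma}\label{sums}
For $i=1,2$, let $F_i$ be uniformly continuous on bounded sets, and let $u_i$ be a subsolution for $F_i$ on $\D$ that is bounded above. Suppose that every maximizing sequence of
$$\Phi(x_1,x_2)=u_1(x_1)+u_2(x_2)-\frac\alpha2|x_1-x_2|^2$$
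has a convergent subsequence. Then there are a maximum point $(x_1,x_2)$ of $\Phi$ and symmetric operators $Y_1,Y_2$ on $E$ satisfying \eqref{matrix} such that, with $p=\alpha(x_1-x_2)$,
$$F_1(x_1,u_1(x_1),p,Y_1+2\alpha Q)+F_2(x_2,u_2(x_2),-p,Y_2+2\alpha Q)\le0.$$
\end{lemma}

\begin{proof}
Let $M=\max\Phi$. For $\theta\in(0,1)$, $x_1,x_2\in\D$ and $m\in H$, put
\begin{align}
\Xi(x_1,x_2,m)&=\sum_i\big(u_i(x_i)-\theta\chi(x_i)-\alpha|x_i-m|^2\big)-\theta\chi(m)\nonumber\\
&\le\Phi(x_1,x_2)-2\alpha\Big|m-\frac{x_1+x_2}2\Big|^2.\label{Xi}
\end{align}
Define $U_i$ from $u_i$ by \eqref{U}, and put
$$G=U_1+U_2-\theta\chi,\qquad M_\theta=\sup_HG=\sup\Xi,\qquad G_E(m)=\max_{w\in E}\big\{G(m+w)-\theta|w|^2\big\}.$$
Then $M_\theta\to M$ as $\theta\to0$, and $G\le G_E\le M_\theta$. The functions $U_i,G,G_E$ are finite, semiconvex and bounded above, hence locally Lipschitz.

By \eqref{Xi} and the hypothesis on $\Phi$, there are $\kappa,R>0$, independent of $\theta$, such that
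\begin{equation}\label{bound}
\Xi(x_1,x_2,m)\ge M-\kappa\quad\Longrightarrow\quad|x_1|,\,|x_2|,\,|m|+1\le R.
\end{equation}
Take $\theta$ so small that $M_\theta-\theta>M-\kappa$. Then take $\eta\in(0,\theta)$ with
\begin{equation}\label{eta}
(4\alpha+\theta)\sqrt{\eta/\theta}<\theta\gamma.
\end{equation}

\emph{Step 1: a base point in $D(A)$.}
Projecting $m$ on $\D$ does not decrease $\Xi$, because $x_1,x_2,a\in\D$. So there is $z\in D(A)$ with $G(z)>M_\theta-\eta$. The function $f(t)=G_E(S(t)z)$ is Lipschitz on $[0,1]$, and $f(0)>M_\theta-\eta$.

If $f'>\eta$ held almost everywhere on $\{f>M_\theta-\eta\}$, then $f$ would increase throughout $[0,1]$, and $f(1)>M_\theta$. This is impossible. Hence there is a time $t$ at which $f$ and $S(\cdot)z$ are differentiable and, with $m=S(t)z$ and $\beta=-\frac{\dif}{\dif t}S(t)z$,
\begin{equation}\label{base}
(m,\beta)\in A,\qquad G_E(m)>M_\theta-\eta,\qquad f'(t)\le\eta.
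\end{equation}

\emph{Step 2: a small displacement.}
Let $w_0$ attain the maximum in $G_E(m)$. Then $\theta|w_0|^2<\eta$. Theorem \ref{jensen} gives $w_j\to w_0$ in $E$ such that both $U_i$ are twice differentiable along $E$ at $m_j=m+w_j$, with Hessians satisfying
\begin{equation}\label{Bs}
B_{i,j}\ge-2\alpha I,\qquad B_{1,j}+B_{2,j}\le(3\theta+1/j)I.
\end{equation}
By \eqref{eta}, for large $j$ we have $|w_j|\le1$ and $(4\alpha+\theta)|w_j|<\theta\gamma$.

Lemma \ref{one} therefore gives points $x_{i,j}\in\D$ that attain $U_i(m_j)$ up to $1/j$ and satisfy
\begin{equation}\label{two}
2\alpha\ip{\beta,x_{i,j}-m}+\mathcal F_{i,j}\le\theta\mu(1+|x_{i,j}|)+1/j,
\end{equation}
where
$$\mathcal F_{i,j}=F_i\big(x_{i,j},u_i(x_{i,j}),2\alpha(x_{i,j}-m_j)+\theta(x_{i,j}-a),\hat B_{i,j}+2\alpha Q+\theta I\big).$$
Moreover,
\begin{equation}\label{maxi}
\Xi(x_{1,j},x_{2,j},m_j)-\theta|w_j|^2\to G_E(m)>M_\theta-\eta.
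\end{equation}
By \eqref{bound}, $|x_{i,j}|\le R$ for large $j$, and $|m|\le R$.

\emph{Step 3: the terms containing $\beta$.}
The function $\Xi$ is quadratic in its last variable. Its gradient in that variable at $(x_{1,j},x_{2,j},m_j)$ is
$$\pi_j=2\alpha(x_{1,j}+x_{2,j}-2m_j)-\theta(m_j-a),$$
which is bounded in $j$. By \eqref{maxi}, for every $k\in H$,
$$G_E(m+k)\ge G_E(m)+\limsup_j\ip{\pi_j,k}-(2\alpha+\theta)|k|^2.$$
Take $k=S(t+s)z-m=-s\beta+o(s)$, divide by $s$ and let $s\downarrow0$. With \eqref{base} we get
$$\limsup_j\ip{\pi_j,-\beta}\le\eta.$$
On the other hand, applying \eqref{cep} to $(m,\beta)$ absorbs the displacement once more:
\begin{align*}
\ip{\pi_j,-\beta}&=-2\alpha\sum_i\ip{\beta,x_{i,j}-m}+(4\alpha+\theta)\ip{P\beta,w_j}+\theta\ip{\beta,m-a}\\
&\ge-2\alpha\sum_i\ip{\beta,x_{i,j}-m}-\theta\mu(1+R).
\end{align*}
Combining these two inequalities with \eqref{two}, we obtain
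\begin{equation}\label{sum}
\limsup_j\,(\mathcal F_{1,j}+\mathcal F_{2,j})\le\theta+3\theta\mu(1+R).
\end{equation}

\emph{Step 4: the limit $\theta\to0$.}
For each $\theta$ choose $j\ge1/\theta$ so large that \eqref{sum} holds at this $j$ up to an error $\theta$, and $\Xi(x_{1,j},x_{2,j},m_j)>M_\theta-\eta$. By \eqref{Xi}, as $\theta\to0$ the pairs $(x_{1,j},x_{2,j})$ are maximizing for $\Phi$, and $m_j-(x_{1,j}+x_{2,j})/2\to0$.

Along a subsequence these pairs converge to a maximum point $(x_1,x_2)$. The values $u_i(x_{i,j})$ converge to $u_i(x_i)$, because each $u_i$ is upper semicontinuous and the sum converges to $u_1(x_1)+u_2(x_2)$. By \eqref{Bs} we may also assume that $B_{i,j}\to B_i$, where $B_i\ge-2\alpha I$ and $B_1+B_2\le0$.

Put $Y_i=\hat B_i$. Then \eqref{sum} gives the asserted inequality. For $h_1,h_2\in E$, taking $k=(h_1+h_2)/2$ in \eqref{hat} gives
$$\ip{Y_1h_1,h_1}+\ip{Y_2h_2,h_2}\le3\alpha|h_1-h_2|^2.$$
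Hence \eqref{matrix} holds.
\end{proof}

\begin{lemma}\label{comparison}
Part {\rm(i)} of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Fix $(z,\beta)\in A$ and put $\ell(x)=\log(1+|x-z|^2)$. Then $\ip{\xi,D\ell(x)}\ge-|\beta|$ for $(x,\xi)\in A$, and
$$(1+|x|)|D\ell(x)|+(1+|x|)^2\|D^2\ell(x)\|\le C.$$
For $\delta>0$ and $\alpha\ge1$ put
$$\Phi_\alpha(x,y)=u(x)-v(y)-\delta\ell(x)-\delta\ell(y)-\frac\alpha2|x-y|^2,\qquad M_\alpha=\sup\Phi_\alpha.$$
The numbers $M_\alpha$ decrease to a finite limit $M_\infty$ as $\alpha\to\infty$. We shall prove that
\begin{equation}\label{goal}
\lambda M_\infty\le C\delta,
\end{equation}
with $C$ independent of $\delta$. This suffices. Indeed, for sequences as in the theorem,
$$\limsup_j\,(u(x_j)-v(y_j))\le M_\infty+\delta\sup_j(\ell(x_j)+\ell(y_j)),$$
and we can let $\delta\to0$.

We may assume that $M_\infty>0$ and $\alpha>1/M_\infty$. Apply Lemma \ref{vp} to $\Phi_\alpha$ on $\D^2$ with $\eps=1/\alpha$, and put
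$$u_1=u-\delta\ell-\psi^1/\alpha,\qquad u_2=-v-\delta\ell-\psi^2/\alpha.$$
By {\bf(H2)} and the bounds on $\ell$ and $\psi^i$, these are subsolutions for $F-e$ and $\check F-e$ respectively, where
$$e(x)=C\delta+C(1+|x|)^2/\alpha.$$

Apply Lemma \ref{sums} with $E=E_N$. We get a maximum point $(x,y)$ and operators $Y_1,Y_2$ satisfying \eqref{matrix}, all depending on $N$. With $r=u_1(x)$, $s=-u_2(y)$ and $p=\alpha(x-y)$,
\begin{equation}\label{N}
F(x,r,p,Y_1+2\alpha Q_N)-F(y,s,p,-Y_2-2\alpha Q_N)\le e(x)+e(y).
\end{equation}
Both $\Phi_\alpha(x,y)$ and $r-s$ are at least $M_\alpha-1/\alpha>0$. Hence $|x|,|y|,|r|,|s|\le R$, with $R$ depending on $\delta$ but not on $\alpha$ or $N$. Also
$$\frac\alpha4|x-y|^2=\Phi_{\alpha/2}(x,y)-\Phi_\alpha(x,y)\le M_{\alpha/2}-M_\alpha+\frac1\alpha=:d_\alpha,$$
and $d_\alpha\to0$ as $\alpha\to\infty$.

For fixed $\alpha$ the maximum points form a compact set, and $\|Y_i\|\le3\alpha$. So $(x,y,r,s,p)$ converges along a subsequence of $N$. By {\bf(H4)} and uniform continuity, deleting $Q_N$ from \eqref{N} causes an error $o(1)$ along this subsequence. By {\bf(H2)} and {\bf(H3)},
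\begin{align*}
\lambda(M_\alpha-1/\alpha)&\le F(x,r,p,Y_1)-F(x,s,p,Y_1)\\
&\le F(y,s,p,-Y_2)-F(x,s,p,Y_1)+e(x)+e(y)+o(1)\\
&\le\omega_R\big(4d_\alpha+2\sqrt{d_\alpha}\big)+2C\delta+2C(1+R)^2/\alpha+o(1).
\end{align*}
Letting $N\to\infty$ and then $\alpha\to\infty$ proves \eqref{goal}.
\end{proof}

We turn to existence. We need a local form of Lemma \ref{vp}.

\begin{lemma}\label{local}
Let $\hat x\in\D$ and $r>0$.
\begin{enumerate}[\rm(a)]
\item There are $c\in(0,1/8]$ and $\psi_0\in\cP$ with $\psi_0(\hat x)\le c$ and $\psi_0\ge7c$ outside $\B(\hat x,r)$.
\item For each $\eps>0$ there is $\delta>0$ with the following property. Let $f\le0$ be upper semicontinuous on $\D\cap\overline\B(\hat x,2r)$, with $f(x')>-\delta$ at some $x'\in\B(\hat x,\delta)$. Then for some $\psi\in\cP$, the function $f-\eps\psi$ has a local maximum at a point $x\in\B(\hat x,r)$ where $f(x)\ge-\eps$.
\end{enumerate}
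\end{lemma}

\begin{proof}
(a) Choose $\tau\le1$ with $S([0,\tau])\hat x\subset\B(\hat x,r/2)$. Put $8c=\min\{\tau,g(r/2)\}$ and use Lemma \ref{gauge} with error $c$.

(b) Take $\delta=\min\{c,\eps c\}$ and $f_0=f-\eps\psi_0/2$. Then $f_0(x')>-2\eps c$, while $f_0\le-7\eps c/2$ outside $\B(\hat x,r)$. By Lemma \ref{vp} there is $\psi_1\in\cP$ such that $f_0-\eps c\psi_1$ has a maximum at a point $x$ with $f_0(x)\ge-3\eps c$. This point and $\psi=\psi_0/2+c\psi_1$ are as required.
\end{proof}

The set $\D$ may consist entirely of boundary points, so even the following statement needs an argument.

\begin{lemma}\label{classical}
Let $\varphi$ be $C^1$ with $D^2\varphi\ge Y$ on an open ball $\B$. Suppose that
$$\ip{\xi,D\varphi(x)}+F(x,\varphi(x),D\varphi(x),Y)\le0\qquad\forall(x,\xi)\in A,\ x\in\B.$$
Then $\varphi$ is a subsolution on $\B\cap\D$.
\end{lemma}

\begin{proof}
Let $h=\varphi-\phi$ have a local maximum relative to $\D$ at $\hat x\in\B$, where $\phi$ is $C^1$ and $D^2\phi\le Y'$ near $\hat x$. We may assume that $\underline A\phi(\hat x)>-\infty$. Then, on some ball $\B(\hat x,3r)$ on which $\hat x$ is a maximum point and both Hessian bounds hold,
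\begin{equation}\label{h}
\ip{\xi,Dh(x)}\le C\qquad\text{for }(x,\xi)\in A.
\end{equation}
We claim that
$$\overline Ah(\hat x)\ge0,\qquad Dh(\hat x)=0,\qquad Y\le Y'.$$
Granting this, choose $(x_j,\xi_j)\in A$ with $x_j\to\hat x$ and $\ip{\xi_j,Dh(x_j)}\ge-1/j$. Then
$$\underline A\phi(\hat x)\le\limsup_j\ip{\xi_j,D\varphi(x_j)}\le-F(\hat x,\varphi(\hat x),D\phi(\hat x),Y)\le-F(\hat x,\varphi(\hat x),D\phi(\hat x),Y'),$$
which proves the lemma.

If $\overline Ah(\hat x)<-c<0$, then $h(S(t)z)\ge h(z)+ct$ for a fixed small $t>0$ and all $z\in D(A)$ close to $\hat x$. Letting $z\to\hat x$ contradicts maximality. This proves the first assertion.

By \eqref{h} and \eqref{normal}, $\ip{n,Dh(\hat x)}\le0$ for all $n\in\cN(\hat x)$. At a maximum point, $Dh(\hat x)$ itself belongs to $\cN(\hat x)$. Hence $Dh(\hat x)=0$.

For the third assertion, fix $\eps>0$ and a finite dimensional $E\subset\V$, with $P,\gamma,\chi$ as before. For small $\theta\in(0,\eps)$, Lemma \ref{local}(b) applies to $f=h-h(\hat x)-\theta\chi$. So $\tilde h=h-\theta\chi-\eps\psi$ has a local maximum at some $x_1\in\B(\hat x,r)$. By \eqref{h} and \eqref{cep}, near $x_1$,
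$$\ip{\xi,D\tilde h(x)}\le C-\theta\gamma|P\xi|\qquad\text{for }(x,\xi)\in A.$$
By \eqref{normal},
$$\ip{n,D\tilde h(x_1)}\le-\theta\gamma|Pn|\qquad\forall n\in\cN(x_1).$$
Taking $n=D\tilde h(x_1)$ gives $D\tilde h(x_1)=0$, and then $Pn=0$ for every $n\in\cN(x_1)$. By the bipolar theorem, $E$ lies in the closed cone generated by $\D-x_1$.

Now $D^2\tilde h\ge Y-Y'-2\eps I$. For $k\in\D-x_1$ and small $s>0$,
$$0\ge\tilde h(x_1+sk)-\tilde h(x_1)\ge\frac{s^2}2\ip{(Y-Y'-2\eps I)k,k}.$$
So this quadratic form is nonpositive on the closed cone, and hence on $E$. Since $\eps$ and $E$ are arbitrary and $\V$ is dense, $Y\le Y'$.
\end{proof}

\begin{lemma}\label{existence}
Part {\rm(ii)} of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Let $\kappa=\sup|F(\cdot,0,0,0)|/\lambda$. By Lemma \ref{classical}, applied to $F$ and to $\check F$, the constant $-\kappa$ is a subsolution and $\kappa$ is a supersolution. By Lemma \ref{comparison}, every bounded subsolution is at most $\kappa$. Let $u$ be the upper semicontinuous envelope of the supremum of all bounded subsolutions. Then $|u|\le\kappa$. Let $u_*$ be its lower semicontinuous envelope.

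\emph{The function $u$ is a subsolution.}
Let $u-\varphi$ have a local maximum, equal to $0$, at $\hat x$, with $D^2\varphi\le Y$ nearby. Fix small $r,\eps>0$. By the definition of $u$, there is a subsolution $u'\le u$ such that Lemma \ref{local}(b) applies to $f=u'-\varphi$. We obtain $\psi\in\cP$ and $x\in\B(\hat x,r)$ with $|u'(x)-\varphi(x)|\le\eps$ and
$$\underline A\varphi(x)-\eps+F\big(x,u'(x),D\varphi(x)+\eps D\psi(x),Y+\eps I\big)\le0.$$
The function $\underline A\varphi$ is lower semicontinuous. Letting $r,\eps\to0$ gives the required inequality at $\hat x$.

\emph{The function $u_*$ is a supersolution.}
Suppose not. Then there are $\hat x,\varphi,Y$ and $r,\rho>0$ such that $\varphi(\hat x)=u_*(\hat x)$ and, on $\B(\hat x,2r)$, the functions $\varphi$ and $D\varphi$ are bounded, $\varphi\le u_*$ at the points of $\D$, $D^2\varphi\ge Y$, and
$$\ip{\xi,D\varphi(x)}+F(x,\varphi(x),D\varphi(x),Y)\le-\rho\qquad\text{for }(x,\xi)\in A.$$
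With $c$ and $\psi_0$ from Lemma \ref{local}(a), put $\tilde\varphi=\varphi+\eps(2c-\psi_0)$. For small $\eps>0$, this function satisfies the hypothesis of Lemma \ref{classical} on $\B(\hat x,2r)$, with $Y-\eps I$ in place of $Y$. So it is a subsolution there. Moreover, $\tilde\varphi<u$ at the points of $\D$ with $r\le|x-\hat x|<2r$.

Hence the function equal to $\max\{u,\tilde\varphi\}$ on $\D\cap\B(\hat x,2r)$, and to $u$ elsewhere, is a bounded subsolution. Since $\tilde\varphi(\hat x)>u_*(\hat x)$, it exceeds $u$ at some point. This contradicts the definition of $u$.

Lemma \ref{comparison} now gives $u\le u_*$, so $u$ is a solution. The same lemma gives uniqueness and, applied with $v=u$, uniform continuity on bounded sets.
\end{proof}

Lemmas \ref{comparison} and \ref{existence} together establish Theorem \ref{main}.

\end{document}
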